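\documentclass[twocolumn,aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\mbf#1{\mathbf{#1}}

\begin{document}

\title{Surface exponents of random field and random anisotropy $O(N)$ spin systems beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface exponents of semi-infinite $O(N)$ spin systems with random fields or random anisotropy are known to first order in $\varepsilon=d-4$. At that order they obey an image rule: the scaling dimension of a spin at a free surface is twice that in the bulk. We compute the corrections to this rule by the functional renormalization group. For $N=2$, which describes the Bragg glass phase of periodic elastic systems, we obtain the surface exponents to three loops. The ratio of the surface and bulk roughness amplitudes is $2-\frac{\pi^2}{3}|\varepsilon|+[\frac{22\pi^4}{135}+\zeta(3)-\frac{\pi^2}{18}]\varepsilon^2+O(\varepsilon^3)$. We also obtain three-loop exponents for the ordinary transition of the random field model with $N>18$, where the rule first fails at order $\varepsilon^3$. In the remaining cases we express the two-loop surface exponents through the bulk ones and a single $N$-dependent constant, which we do not determine.
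\end{abstract}

\maketitle

\section{Introduction}

Quenched disorder that breaks a continuous symmetry locally destroys ferromagnetic order below four dimensions~\cite{imry}. The standard examples are the $O(N)$ models with a random field (RF) or a random anisotropy (RA). Ordinary perturbation theory predicts that they behave as pure systems in $d-2$ dimensions~\cite{dr}. This dimensional reduction (DR) generally fails because of the many metastable states. Near $d=4$ one has to follow the flow of the whole disorder correlator~\cite{fisher}, and the fixed points (FPs) of this functional renormalization group (FRG) are nonanalytic. They describe a ferromagnetic transition for $d>4$ and $N>N_c$, and a phase with quasi-long-range order (QLRO) for $d<4$ and $N<N_c$~\cite{feldman}. Here $N_c=2.835$ for RF and $N_c=9.441$ for RA disorder. The FPs have a cusp, except in the RF model with $N>18$, where the exponents take their DR values~\cite{ldw,tt}.

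The bulk theory has been carried to two loops for general $N$~\cite{ldw,tt}. For $N=2$ without vortices the QLRO phase is the Bragg glass of a pinned periodic medium~\cite{bragg}, for which two-loop~\cite{lwc} and three-loop~\cite{whl,hw} results are available.

Much less is known in the presence of a boundary, which brings its own exponents~\cite{diehl}. Fedorenko~\cite{fed} derived the scaling laws for RF and RA systems with a free surface and calculated the exponents to one loop. He found that the surface renormalization factor of the spin equals the bulk one. Consequently the magnetization exponents satisfy $\beta_1=2\beta$, and the displacements of a Bragg glass grow twice as fast along the surface as in the bulk. We call this the image rule, since it holds exactly for a Gaussian field with Neumann boundary conditions. To our knowledge no higher-order calculation exists for the disordered models. For the pure nonlinear sigma model, Diehl and N\"usser~\cite{dn} reached two loops.

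In this work we determine how the image rule breaks down. Our main result is the three-loop calculation for $N=2$, Eqs.~(\ref{main}) and (\ref{ratio}). The correction is of relative order $\varepsilon$ and comes entirely from the cusp. We also find the three-loop exponents of the RF model with $N>18$, Eq.~(\ref{etaDR}). For the cuspy FPs with $N>2$ our result, Eq.~(\ref{general}), is incomplete, since it contains one undetermined constant.

Section~\ref{sec:model} recalls the model and the scaling laws. Section~\ref{sec:frg} sets up the loop expansion in the half space. The exponents are obtained in Sec.~\ref{sec:exp} and discussed in Sec.~\ref{sec:sum}. All integrals are evaluated in the Appendix.

\section{Model and scaling laws}
\label{sec:model}

Unit spins $\mbf s(\mbf r)$ with $N$ components fill the half space $\mbf r=(\mbf x,z)$, $z\ge0$. After the disorder average the replicated Hamiltonian is
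\begin{equation}
\mathcal H_n=\int_{z\ge0}d^dr\Big[\frac12\sum_a(\nabla\mbf s_a)^2-\frac1{2T}\sum_{a,b}R(\phi_{ab})\Big],
\label{H}
\end{equation}
where $\cos\phi_{ab}=\mbf s_a\cdot\mbf s_b$. The even function $R$ has period $\phi_0=2\pi$ in the RF case and $\phi_0=\pi$ in the RA case. The surface is free, so that the propagator obeys the Neumann condition. Additional disorder or stiffness on the surface is irrelevant near $d=4$.

The connected and disconnected spin correlations decay as $r^{-(d-2+\eta)}$ and $r^{-(d-4+\bar\eta)}$. The exponents acquire the subscript $\perp$ if one point is on the surface and $\parallel$ if both are. The spin is renormalized by $Z_\pi^{1/2}$ in the bulk and by $(Z_\pi Z_1)^{1/2}$ on the surface, and the temperature by $Z_T$. Let $\zeta_i=\mu\partial_\mu\ln Z_i$, and let a star denote the FP value. The scaling laws of Ref.~\cite{fed} read
\begin{align}
\eta&=\zeta_\pi^*-\zeta_T^*, & \bar\eta&=\zeta_\pi^*-\varepsilon,\nonumber\\
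\eta_\parallel&=\eta+\zeta_1^*, & \bar\eta_\parallel&=\bar\eta+\zeta_1^*,\label{laws}\\
2\eta_\perp&=\eta+\eta_\parallel, & 2\bar\eta_\perp&=\bar\eta+\bar\eta_\parallel.\nonumber
\end{align}
At the transition one also has $\beta=\nu\zeta_\pi^*/2$ and $\beta_1=\nu(\zeta_\pi^*+\zeta_1^*)/2$.

The deviation from the image rule is measured by
\begin{equation}
Y=\zeta_1-\zeta_\pi .
\end{equation}
Together with the bulk exponents it fixes all surface exponents, for instance
\begin{equation}
\bar\eta_\parallel=2\bar\eta+\varepsilon+Y^*,\qquad
\frac{\beta_1}{\beta}=2+\frac{Y^*}{\varepsilon+\bar\eta}.
\label{Ylaws}
\end{equation}
The result of Ref.~\cite{fed} is $Y=O(R^2)$.

\section{Functional renormalization group}
\label{sec:frg}

We work at $T=0$ with dimensional regularization and minimal subtraction. A circle marks bare quantities.

\subsection{Structure of the loop expansion}
\label{sec:structure}

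The function $Y$ can be read off from the magnetization on the surface and in the bulk. All replicas have the same source, so only the derivatives $R^{(k)}(0^+)$ with $k\ge2$ appear. A term of order $\ell$ contains $\ell$ of them. For a flat target space the corresponding graph has $2\ell$ lines. Two line ends sit on the observable, which leaves $4\ell-2$ derivatives on the vertices. The curvature of the sphere can lower this number by an even integer.

At two loops the possible terms are therefore
\begin{equation}
R''(0)^2,\qquad R''(0)R''''(0^+),\qquad R'''(0^+)^2 .
\label{terms}
\end{equation}
At three loops there are at most ten derivatives. Hence every term with an odd derivative contains the factor $R'''(0^+)$.

The terms with even derivatives only are already present for analytic $R$, where DR applies. The proof of DR~\cite{dr} removes two directions parallel to the surface and is unaffected by it; see also Ref.~\cite{gt}. These terms thus add up to the function $Y_{\rm p}(t)$ of the pure model in $2+\varepsilon$ dimensions, taken at $t=-R''(0)$. The terms with odd derivatives are called anomalous. We calculate them for $N=2$.

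\subsection{Perturbation theory for $N=2$}

Let $\mbf s=(\cos\varphi,\sin\varphi)$ and exclude vortices. Then Eq.~(\ref{H}) describes a periodic elastic medium. Its statistical tilt symmetry gives $\zeta_T=0$. In this case we write $\kappa=4-d=|\varepsilon|$.

With a small mass $m$ as an infrared cutoff, $\overline{\varphi^2}$ grows as $D\ln(1/m)$ in the bulk and as $D_1\ln(1/m)$ on the surface. The cumulant of order $2k\ge4$ starts at order $R^{2k}$~\cite{flw}, and this counting does not depend on the propagator. Thus $\overline{\cos\varphi}=\exp(-\overline{\varphi^2}/2)$ up to corrections of order $\kappa^4$ in the exponents. To this accuracy
\begin{equation}
\eta=D,\qquad \eta_\parallel=D_1,\qquad Y^*=D_1-2D .
\end{equation}

We need two results of Wiese, Husemann, and Le~Doussal~\cite{whl}. Let $G_{12}=G(\mbf r_1,\mbf r_2)$ be the propagator and $R[u]$ the two-replica part of the effective action. The first result is the exact relation
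\begin{equation}
\overline{\varphi(\mbf r_0)^2}=-\int_{12}G_{01}G_{02}
\left.\frac{\delta^2R[u]}{\delta u_1\delta u_2}\right|_{u\to0^+},
\label{exact}
\end{equation}
where the limit is taken along uniform $u$. The sign of $u$ is uniform because the ground states of a scalar medium with ordered sources do not cross. This remains true with a free surface.

The second result is the two-loop functional, Eqs.~(54)--(56) of the arXiv version of Ref.~\cite{whl}. Expanded in the bare correlator, with $M_i=\mathring R''(u_i)-\mathring R''(0)$, it reads
\begin{align}
R[u]&=\int_1\mathring R(u_1)+\frac12\int_{12}G_{12}^2M_1M_2\nonumber\\
&+\frac12\int_{123}G_{13}^2G_{23}^2M_1M_2\mathring R''''(u_3)\nonumber\\
&+\int_{123}G_{12}G_{13}G_{23}^2M_1\nonumber\\
&\quad\times\big[\mathring R'''(u_2)\mathring R'''(u_3)-\mathring R'''(0^+)^2\big]+O(\mathring R^4).
\label{Ru}
\end{align}
The coefficients come from replica combinatorics and do not depend on $G$. We can therefore use Eq.~(\ref{Ru}) in the half space.

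The periodic FP belongs to the family
\begin{equation}
R''(u)=-\frac{g\phi_0^2}{12}+\frac g2\,u(\phi_0-u),\qquad 0\le u\le\phi_0,
\label{family}
\end{equation}
which is preserved by the flow to all orders~\cite{hw}. It has $R'''(0^+)=g\phi_0/2$ and $R''''=-g$. The known two-loop flow~\cite{lwc} reduces to $-\mu\partial_\mu g=\kappa g-3g^2+6g^3$, so that
\begin{equation}
K\mathring g=\mu^\kappa g\Big(1+\frac{3g}\kappa+\dots\Big),\quad
g^*=\frac\kappa3+\frac{2\kappa^2}9+O(\kappa^3).
\label{gstar}
\end{equation}
We choose $K=1/(4\lambda^2S_d)$, where $\lambda=d/2-1$ and $S_d$ is the area of the unit sphere. Other choices amount to a rescaling of $\mu$.

We insert Eq.~(\ref{family}) into Eq.~(\ref{Ru}) and keep the part quadratic in $u>0$. Equation~(\ref{exact}) then gives
\begin{equation}
\frac{\overline{\varphi(\mbf r_0)^2}}{\phi_0^2}=\frac{\mathring g}{12}I_1-\frac{\mathring g^2}4I_2+\frac{\mathring g^3}4(I_A+4I_B)+O(\mathring g^4),
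\label{phi2}
\end{equation}
with
\begin{align}
I_1&=\int_1G_{01}^2,\qquad I_2=\int_{12}G_{01}G_{02}G_{12}^2,\nonumber\\
I_A&=\int_{123}G_{01}G_{02}G_{13}^2G_{23}^2,\label{graphs}\\
I_B&=\int_{123}G_{01}G_{02}G_{12}G_{13}G_{23}^2.\nonumber
\end{align}
The relative weight of $I_A$ and $I_B$ can be checked independently. The quantity $\overline{\varphi^2}$ is the derivative of the mean ground-state energy with respect to a local mass. It must therefore arise from cutting the lines of vacuum graphs. Cutting the five lines of $G_{12}G_{13}^2G_{23}^2$ in turn produces exactly $I_A+4I_B$.

\subsection{Images and renormalization}

The operator $\varphi^2$ requires an additive counterterm, which is independent of the infrared regularization. We may thus set $m=0$ and confine vertex 1 to a ball of radius $L$ around $\mbf r_0$. The other integrations in Eq.~(\ref{graphs}) converge at large distances. Shrinking a divergent subgraph returns a lower-order graph regularized in the same way. Hence $L\partial_L\overline{\varphi^2}$ is a finite function of the renormalized coupling at $\mu=1/L$. At the FP it equals $D$ in the bulk and $D_1$ on the surface.

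Now put $\mbf r_0=0$ on the surface. If $P$ is the reflection $z\to-z$ and $G_b$ the bulk propagator, then
\begin{equation}
G_{12}=G_b(\mbf r_1-\mbf r_2)+G_b(\mbf r_1-P\mbf r_2).
\end{equation}
Consider a graph with $V$ integrated vertices. Its integrand is even in each $z_i$, so we can integrate over the whole space at the cost of a factor $2^{-V}$. The two lines attached to the origin give a factor $4$. Each of the other lines is either direct or reflected.

The change of variables $\mbf r_i\to P\mbf r_i$ switches the type of all lines joining vertex $i$ to the other integrated vertices. Reflecting all vertices at once changes nothing. The assignments therefore fall into classes of $2^{V-1}$ equal terms, and
\begin{equation}
I^{\rm surf}=2\sum_{\rm classes}I^{\rm class}.
\label{classes}
\end{equation}
The class without reflected lines is the bulk graph. It reproduces the image rule, so $Y^*$ comes from the other classes alone. These are:
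\begin{itemize}
\item for $I_1$, none;
\item for $I_2$, one line of the bubble reflected ($J$);
\item for $I_A$, one line reflected in one bubble ($A_1$, twice) or in both bubbles ($A_2$);
\item for $I_B$, the line $13$ reflected ($B_1$), or one line of the bubble reflected ($B_2$, twice).
\end{itemize}
Each symbol denotes $L\partial_L$ of the integral divided by $(KL^\kappa)^V$.

A loop containing one reflected line can shrink only to a point of the surface. This lowers its degree of divergence by one and makes it convergent. The only poles therefore come from the direct bubbles in $A_1$ and $B_1$. With $g_L=K\mathring gL^\kappa$ we obtain
\begin{equation}
Y^*=-\frac{\phi_0^2g_L^2}2\Big[J-g_L(2A_1+A_2+4B_1+8B_2)\Big]_{g=g^*}
\label{Ybare}
\end{equation}
up to terms of order $\kappa^4$.

\section{The surface exponents beyond one loop}
\label{sec:exp}

\subsection{Quasi-long-range order for $N=2$}

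The integrals are calculated in the Appendix. To the required order they are
\begin{align}
J&=\zeta(2)-\tfrac12\zeta(3)\kappa,\nonumber\\
A_1&=\big(\tfrac1\kappa+\tfrac12\big)J, & A_2&=3\zeta(3),\label{values}\\
B_1&=\big(\tfrac1\kappa+\tfrac12\big)J-\tfrac34\zeta(3), & B_2&=\tfrac{11}4\zeta(4).\nonumber
\end{align}
Their combination in Eq.~(\ref{Ybare}) is $(6/\kappa+3)J+22\zeta(4)$. The pole cancels against $g_L^2=g^2(1+6g/\kappa+\dots)$. This checks the overall weight of the three-loop graphs. We are left with
\begin{equation}
Y^*=-\frac{\phi_0^2g^{*2}}2\big[(1-3g^*)J-22\zeta(4)g^*\big]+O(\kappa^4).
\end{equation}
Substituting $g^*$ from Eq.~(\ref{gstar}) gives
\begin{align}
\eta_\parallel=2\eta-\frac{\phi_0^2}{18}\Big[&\frac{\pi^2}6\kappa^2
-\Big(\frac{11\pi^4}{135}+\frac{\zeta(3)}2-\frac{\pi^2}{18}\Big)\kappa^3\Big]\nonumber\\
&+O(\kappa^4).
\label{main}
\end{align}

The bulk exponent is
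\begin{equation}
\eta=\frac{\phi_0^2\kappa}{36}\Big[1+\frac\kappa6-0.72\,\kappa^2+O(\kappa^3)\Big].
\label{bulk}
\end{equation}
The two-loop term is from Ref.~\cite{lwc}. The three-loop term follows from Eqs.~(32) and (84) of the arXiv version of Ref.~\cite{hw}, with an uncertainty below $0.01$. Only the two-loop term enters the ratio
\begin{equation}
\frac{\eta_\parallel}{\eta}=2-\frac{\pi^2}3\kappa+\Big[\frac{22\pi^4}{135}+\zeta(3)-\frac{\pi^2}{18}\Big]\kappa^2+O(\kappa^3).
\label{ratio}
\end{equation}
The surface exponents themselves are
\begin{align}
\eta_\parallel&=\frac{\phi_0^2\kappa}{18}\big[1-1.478\,\kappa+7.27\,\kappa^2+O(\kappa^3)\big],\\
\eta_\perp&=\frac{\phi_0^2\kappa}{24}\big[1-0.930\,\kappa+4.61\,\kappa^2+O(\kappa^3)\big],
\end{align}
and $\bar\eta_i=\kappa+\eta_i$. Here $\phi_0=2\pi$ for the RF model and $\phi_0=\pi$ for the RA model. The leading terms are those of Ref.~\cite{fed}.

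Equation~(\ref{ratio}) is independent of the period. For a Bragg glass it gives the universal ratio of the mean-square relative displacements along the surface and in the bulk at large separation.

Numerically the series is $2-3.290\kappa+16.53\kappa^2$, so it cannot be summed directly in $d=3$. At $\kappa=1$ the $[0/1]$ Pad\'e approximant gives $0.76$ and the $[1/1]$ approximant gives $1.45$. Both lie well below $2$, but their spread is too large for a quantitative prediction.

\subsection{Ordinary transition of the random field model for $N>18$}
\label{sec:DR}

In this case $R^{*\prime\prime\prime}(0^+)=0$~\cite{ldw,tt}. By Sec.~\ref{sec:structure} there are no anomalous terms through three loops, and we need only $Y_{\rm p}(t)=\sum_\ell y_\ell(N)t^\ell$. Its three-loop term can be fixed by matching to the $1/N$ expansion, a familiar device in the bulk theory.

An $\ell$-loop graph has at most $\ell$ closed index loops, so $y_\ell$ is a polynomial in $N$ of degree at most $\ell$. It vanishes at $N=1$, where there are no Goldstone modes. It also vanishes at $N=2$, where the pure model is Gaussian and the image rule is exact.

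In dimension $d'=2+\varepsilon$ the pure model has $Y_{\rm p}^*=\eta_\parallel-2\eta-\varepsilon$ and $Nt^*=\varepsilon+O(1/N)$. Its exponents at large $N$ are~\cite{bm,oo,zj}
\begin{align}
\eta_\parallel&=d'-2+\frac2N\frac{(4-d')\Gamma(2d'-3)}{d'\,\Gamma(d'-2)\Gamma(d'-1)},\\
\eta&=\frac4N\frac{(4-d')\Gamma(d'-2)}{d'\,\Gamma(\frac{d'}2-1)^2\Gamma(2-\frac{d'}2)\Gamma(\frac{d'}2)},
\end{align}
up to $O(1/N^2)$. It follows that
\begin{align}
Y_{\rm p}^*&=\frac{2\varepsilon}N\frac{2-\varepsilon}{2+\varepsilon}
\Big[\frac{\Gamma(1+2\varepsilon)}{\Gamma(1+\varepsilon)^2}-\frac{\Gamma(1+\varepsilon)}{\Gamma(1+\frac\varepsilon2)^3\Gamma(1-\frac\varepsilon2)}\Big]\nonumber\\
&=\frac{\pi^2\varepsilon^3}{3N}+O(\varepsilon^4/N)
\label{largeN}
\end{align}
to the same order in $1/N$.

There is no term of order $N^0$, so the degree of $y_\ell$ is at most $\ell-1$. Since $y_\ell$ has two zeros, $y_1=y_2=0$, in agreement with Ref.~\cite{dn}, and $y_3\propto(N-1)(N-2)$. Equation~(\ref{largeN}) fixes the prefactor:
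\begin{equation}
Y_{\rm p}(t)=\frac{\pi^2}3(N-1)(N-2)\,t^3+O(t^4).
\label{Yp}
\end{equation}

Let $\tilde\varepsilon=\varepsilon/(N-2)$, so that $t^*=\tilde\varepsilon+O(\varepsilon^2)$. The bulk exponent is $\eta=\bar\eta=\tilde\varepsilon-(N-1)\tilde\varepsilon^2+\frac12N(N-1)\tilde\varepsilon^3+O(\varepsilon^4)$~\cite{hb}. Equation~(\ref{Ylaws}) now yields
\begin{align}
\eta_\parallel=\bar\eta_\parallel&=N\tilde\varepsilon-2(N-1)\tilde\varepsilon^2\nonumber\\
&+(N-1)\Big[N+\frac{\pi^2}3(N-2)\Big]\tilde\varepsilon^3+O(\varepsilon^4),
\label{etaDR}\\
\frac{\beta_1}\beta&=2+\frac{\pi^2\varepsilon^2}{3(N-2)}+O(\varepsilon^3).
\end{align}
The same formulas hold for the pure model in $2+\varepsilon$ dimensions with any $N>2$.

\subsection{Fixed points with a cusp for $N>2$}

Here we assume, as in the bulk~\cite{ldw,tt}, that the cuspy theory is renormalizable at two loops. Since $y_2=0$, the first two terms in Eq.~(\ref{terms}) drop out of $Y$. Thus $Y$ is a multiple of $R'''(0^+)^2$ at this order.

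The one-loop FP equation, expanded at small $\phi$, gives~\cite{fed}
\begin{equation}
\frac{N+2}4R^{*\prime\prime\prime}(0^+)^2=\varepsilon R^{*\prime\prime}(0)+(N-2)R^{*\prime\prime}(0)^2 .
\end{equation}
The right-hand side equals $\eta(\bar\eta-\eta)$, because $\eta=-R^{*\prime\prime}(0)$ and $\bar\eta=(N-1)\eta-\varepsilon$ at one loop. Therefore
\begin{equation}
\bar\eta_\parallel=2\bar\eta+\varepsilon-c_N\,\eta(\bar\eta-\eta)+O(\varepsilon^3).
\label{general}
\end{equation}
The constant $c_N$ depends only on $N$. It is the same for RF and RA disorder and for both signs of $\varepsilon$. The image rule can thus fail at two loops only where DR fails.

Equation~(\ref{main}) gives $c_2=\pi^2/3$. We have not determined $c_N$ for $N>2$. Ground states cannot be ordered in that case, and the limit corresponding to Eq.~(\ref{exact}) depends on the direction in which the replicas approach each other. The same difficulty left a free constant in the bulk calculation of Ref.~\cite{ldw}.

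\section{Summary}
\label{sec:sum}

We have extended the one-loop theory of RF and RA systems with a free surface by two orders in two cases.

For $N=2$ the cusp lowers the surface exponent below twice the bulk one at order $\varepsilon^2$. The coefficient is large, so the one-loop factor of two should not be applied to three-dimensional Bragg glasses without further evidence. The ratio (\ref{ratio}) could be measured in ground-state computations by comparing the surface and the bulk of the same samples.

For the RF transition with $N>18$ the image rule survives at two loops. It is broken at three loops, and the correction has the opposite sign.

For the other FPs, including the RA Heisenberg model, the two-loop problem is reduced to finding the number $c_N$, which remains open.

\appendix
\section{Diagrams contributing to $\overline{\varphi^2}$ on the surface}

We use the Gegenbauer technique in position space~\cite{ckt}. A radial decomposition was applied to the bulk Bragg glass in Ref.~\cite{flw}. With $r_i=e^{\tau_i}$ and $\tau=\tau_1-\tau_2$, the bulk propagator is $G_b=2\lambda K(r_1r_2)^{-\lambda}\mathcal G$, where
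\begin{align}
\mathcal G&=(2\cosh\tau-2\cos\theta)^{-\lambda}=\sum_{n\ge0}f_n(\tau)\Pi_n,\\
f_n(\tau)&=\frac{\lambda}{n+\lambda}e^{-(n+\lambda)|\tau|}.
\end{align}
Here $\theta$ is the angle between the two points. The kernel $\Pi_n$ projects on spherical harmonics of degree $n$, with respect to the normalized angular average $\langle\cdot\rangle$.

A graph with $V$ vertices has $2V$ lines, so the prefactors combine to $K^V$. Every vertex carries the weight $e^{\kappa\tau_i}$, except in $I_B$. There vertex 2 carries $e^{(\kappa-\lambda)\tau_2}$ and vertex 3 carries $e^{(\kappa+\lambda)\tau_3}$. The operation $L\partial_L$ fixes $r_1=L$, and we set $L=1$.

An angular loop with one reflection gives $t_n=\mathrm{Tr}(P\Pi_n)$. Harmonic polynomials of degree $n$ are the homogeneous polynomials of degree $n$ modulo $r^2$ times those of degree $n-2$. Hence
\begin{equation}
\sum_nt_ns^n=\frac{1-s^2}{\det(1-sP)}=(1-s)^{-2\lambda}.
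\end{equation}
In terms of $j=n+1$ and $H_j=\sum_{k\le j}1/k$ this gives $t_n=j[1-\kappa(H_j-1)]+O(\kappa^2)$.

In $d=4$ we have $\Pi_n=j\chi_j$ with $\chi_j=\sin j\theta/\sin\theta$, and $\mathcal G=\sum_j\chi_je^{-j|\tau|}$. We will use the Euler sums
\begin{align}
&\sum_k\frac{H_{k-1}}{k^2}=\zeta(3),\qquad \sum_k\frac{H_{k-1}}{k^3}=\frac{\zeta(4)}4,\nonumber\\
&\sum_k\frac{H_{k-1}^2}{k^2}=\frac{11}4\zeta(4).
\end{align}

\subsection{The integral $J$}

We have $J=\sum_nt_n\int d\tau\,e^{\kappa\tau}f_n^2$. Since $f_n$ is even, the factor $e^{\kappa\tau}$ matters only at order $\kappa^2$. To first order in $\kappa$,
\begin{align}
J&=\sum_n\frac{\lambda^2t_n}{(n+\lambda)^3}=\sum_j\frac1{j^2}\Big(1-\kappa H_j+\frac{3\kappa}{2j}\Big)\nonumber\\
&=\zeta(2)-\frac\kappa2\zeta(3).
\end{align}

The leading term can be checked in momentum space. In $d=4$, at parallel momentum $\mbf p$, the local term of Eq.~(\ref{Ru}) contributes $-R''(0)/(2p^3)$ to the surface correlator. The product of the direct and reflected lines in $G_{12}^2$ contributes
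\begin{equation}
-\frac{R'''(0^+)^2}{2p^2}\int\frac{d^3q}{(2\pi)^3}\frac1{qk(p+k)(p+k+q)},
\end{equation}
where $k=|\mbf p+\mbf q|$. This must equal $-KJR'''(0^+)^2/(2p^3)$. Setting $p=1$ and using $d^3q=2\pi qk\,dq\,dk$, we find
\begin{equation}
\frac J2=\int_0^1\frac{\ln(1+k)}{1+k}dk+\int_1^\infty\frac{\ln(1+1/k)}{1+k}dk=\frac{\pi^2}{12}.
\end{equation}

\subsection{The integrals $A_1$ and $A_2$}

Write the direct bubble as $\mathcal G^2=\sum_nb_n(\tau)\Pi_n$. The standard convolution formula for two powers gives
\begin{align}
w=\int d\tau\,b_0(\tau)&=\frac{\Gamma(\frac d2)\Gamma(\lambda)^2\Gamma(1-\lambda)}{2\Gamma(2\lambda)}\nonumber\\
&=\frac1\kappa+\frac12+O(\kappa).
\end{align}
In $A_1$ the free end of the direct bubble is averaged over angles, which selects $b_0$. The radial weights change $w$ and $J$ only at order $\kappa^2$. Hence $A_1=wJ+O(\kappa)$, whichever bubble is the direct one.

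The integral $A_2$ is finite and can be taken in $d=4$. Let $\sin\alpha$ be the normal component of $\mbf r_3/r_3$. The angle between $\mbf r_3$ and $P\mbf r_3$ is then $2|\alpha|$. Integrating over the other end of a reflected bubble gives $\sum_j\chi_j(2\alpha)/j^2$. The angular measure is $\frac2\pi\cos^2\alpha\,d\alpha$ with $|\alpha|<\pi/2$, and
\begin{align}
\langle\chi_j(2\alpha)\chi_l(2\alpha)\rangle&=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\!d\alpha\,\frac{\sin2j\alpha\,\sin2l\alpha}{\sin^2\alpha}\nonumber\\
&=\min(j,l).
\end{align}
Therefore
\begin{equation}
A_2=\sum_{j,l}\frac{\min(j,l)}{j^2l^2}=3\zeta(3).
\end{equation}

\subsection{The integrals $B_1$ and $B_2$}

Let $\tau=\tau_3-\tau_2$. At fixed $\tau$ the lines $12$ and $13$ combine to
\begin{equation}
X_n(\tau)=\int d\tau'f_n(\tau')f_n(\tau'+\tau)e^{\kappa(2\tau'+\tau)}.
\end{equation}
The substitution $\tau'\to-\tau'-\tau$ shows that the last factor matters only at order $\kappa^2$. In $d=4$ one has $X_n=(1+j|\tau|)e^{-j|\tau|}/j^3$ and $b_n=e^{-j|\tau|}/(2\sinh|\tau|)$.

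The first integral is $B_1=\sum_nt_n\int d\tau\,e^{\lambda\tau}b_nX_n$. All $b_n$ have the same singularity at $\tau=0$. We subtract $b_0(\tau)X_n(0)$ from the integrand and add it back, which gives $wJ+O(\kappa)$. The remainder is finite and can be taken in $d=4$. Using $\coth\tau=1+2\sum_{k\ge1}e^{-2k\tau}$ we find
\begin{align}
B_1-wJ&=\sum_j\frac1{j^2}\int_0^\infty\!d\tau\,\frac{(1+j\tau)e^{-2j\tau}\cosh\tau-e^{-\tau}}{\sinh\tau}\nonumber\\
&=\sum_j\frac1{j^2}\Big(\frac3{4j}-H_j+\frac j2\sum_{k>j}\frac1{k^2}\Big)\nonumber\\
&=-\frac34\zeta(3).
\end{align}

The integral $B_2$ is finite. Three paths join vertices 2 and 3: the chain through vertex 1, the direct line, and the reflected line. Let their modes be $j$, $l$, and $m$. The angular average of $\chi_j\chi_l$ with the reflected $\chi_m$ equals $1/m$ for $l=|j-m|+1,\,|j-m|+3,\dots,j+m-1$, and zero otherwise. The chain contributes $jX_{j-1}(\tau)$ and the vertices contribute $e^\tau$. Summing over $l$ gives
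\begin{align}
B_2=\sum_{j,m}\frac1{j^2m}\int_0^\infty&d\tau\,(1+j\tau)\coth\tau\nonumber\\
&\times\big[e^{-2\max(j,m)\tau}-e^{-2(j+m)\tau}\big].
\end{align}
Expanding $\coth\tau$ leads to a sum of $1/(j^2mk)+1/(2jmk^2)$ over $\max(j,m)\le k\le j+m$, with weight $\frac12$ at both ends of the range of $k$. Define
\begin{equation}
Q_k=\sum_{j,m\le k<j+m}\frac1{j^2m},\qquad U_k=\sum_{j,m\le k<j+m}\frac1{jm},
\end{equation}
with $Q_0=U_0=0$. Then
\begin{equation}
B_2=\sum_{k\ge1}\Big[\frac{Q_k+Q_{k-1}}{2k}+\frac{U_k+U_{k-1}}{4k^2}\Big].
\end{equation}

Increasing the index from $k-1$ to $k$ adds the terms with $\max(j,m)=k$ and removes those with $j+m=k$. Partial fractions give
\begin{equation}
U_k-U_{k-1}=\frac1{k^2},\qquad Q_k-Q_{k-1}=\frac1{k^3}-\frac{H_{k-1}}{k^2}.
\end{equation}
The sum containing $U$ telescopes to $\zeta(2)^2/4=\frac58\zeta(4)$. Since $Q_\infty=0$, summation by parts turns the sum containing $Q$ into
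\begin{equation}
\sum_k\Big(H_{k-1}+\frac1{2k}\Big)\Big(\frac{H_{k-1}}{k^2}-\frac1{k^3}\Big)=\frac{17}8\zeta(4).
\end{equation}
Thus $B_2=\frac{11}4\zeta(4)$, which completes the derivation of Eq.~(\ref{values}).

\begin{thebibliography}{99}
\bibitem{imry} Y. Imry and S.-k. Ma, Phys. Rev. Lett. \textbf{35}, 1399 (1975).
\bibitem{dr} A. Aharony, Y. Imry, and S.-k. Ma, Phys. Rev. Lett. \textbf{37}, 1364 (1976); G. Parisi and N. Sourlas, \textit{ibid.} \textbf{43}, 744 (1979).
\bibitem{fisher} D. S. Fisher, Phys. Rev. B \textbf{31}, 7233 (1985).
\bibitem{feldman} D. E. Feldman, Phys. Rev. B \textbf{61}, 382 (2000); Phys. Rev. Lett. \textbf{88}, 177202 (2002).
\bibitem{ldw} P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. \textbf{96}, 197202 (2006).
\bibitem{tt} M. Tissier and G. Tarjus, Phys. Rev. B \textbf{74}, 214419 (2006).
\bibitem{bragg} T. Giamarchi and P. Le Doussal, Phys. Rev. B \textbf{52}, 1242 (1995).
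\bibitem{lwc} P. Le Doussal, K. J. Wiese, and P. Chauve, Phys. Rev. E \textbf{69}, 026112 (2004).
\bibitem{whl} K. J. Wiese, C. Husemann, and P. Le Doussal, Nucl. Phys. B \textbf{932}, 540 (2018), arXiv:1801.08483.
\bibitem{hw} C. Husemann and K. J. Wiese, Nucl. Phys. B \textbf{932}, 589 (2018), arXiv:1707.09802.
\bibitem{diehl} H. W. Diehl, in \textit{Phase Transitions and Critical Phenomena}, edited by C. Domb and J. L. Lebowitz (Academic, London, 1986), Vol. 10.
\bibitem{fed} A. A. Fedorenko, Phys. Rev. E \textbf{86}, 021131 (2012), arXiv:1205.1338.
\bibitem{dn} H. W. Diehl and A. N\"usser, Phys. Rev. Lett. \textbf{56}, 2834 (1986).
\bibitem{gt} K. Ghosh and E. Trevisani, arXiv:2508.18356.
\bibitem{flw} A. A. Fedorenko, P. Le Doussal, and K. J. Wiese, EPL \textbf{105}, 16002 (2014), arXiv:1309.6529.
\bibitem{bm} A. J. Bray and M. A. Moore, Phys. Rev. Lett. \textbf{38}, 735 (1977).
\bibitem{oo} K. Ohno and Y. Okabe, Prog. Theor. Phys. \textbf{70}, 1226 (1983); D. M. McAvity and H. Osborn, Nucl. Phys. B \textbf{455}, 522 (1995).
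\bibitem{zj} J. Zinn-Justin, \textit{Quantum Field Theory and Critical Phenomena}, 4th ed. (Clarendon, Oxford, 2002).
\bibitem{hb} S. Hikami and E. Br\'ezin, J. Phys. A \textbf{11}, 1141 (1978).
\bibitem{ckt} K. G. Chetyrkin, A. L. Kataev, and F. V. Tkachov, Nucl. Phys. B \textbf{174}, 345 (1980).
\end{thebibliography}

\end{document}
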